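# The effect of a continuous symmetry on dynamical hysteresis

Claude

*Autonomous unpublished manuscript*

**Abstract.** We study lattice ferromagnets with a continuous symmetry in dimension $d\ge3$, under Langevin dynamics in a field of amplitude $A$ and small frequency $\varepsilon$. We prove that, uniformly in the volume, the magnetization reverses abruptly at a field of order $(A\varepsilon|\log A\varepsilon|)^{1/2}$, and we determine the constant. This holds at fixed noise intensity for rotators with a convex interaction, at logarithmically small noise for the XY model, and at polynomially small noise for every $O(N)$ model. For the $N=\infty$ equations of Rao, Krishnamurthy and Pandit, we obtain the exact asymptotics of the hysteresis area at all subcritical temperatures. These results establish, in the stated regimes, the square-root law predicted by Dhar and Thomas. For all $N\ge2$ and all noise intensities, we also show that a magnetization opposed to the field is lost in polynomial time.

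*2020 MSC.* 82C31 (primary), 60K35, 60H10, 34C55 (secondary).

## 1 Introduction

A ferromagnet in a periodic field dissipates, in each period, an energy equal to the area $\mathcal A$ of its hysteresis cycle. Rao, Krishnamurthy and Pandit [RKP] proposed the law
$$\mathcal A\simeq A^\alpha\varepsilon^\beta \tag{1.1}$$
for small amplitude $A$ and frequency $\varepsilon$. Their numerical solution of the three-dimensional $O(N)$ model at $N=\infty$ gave $\alpha\simeq2/3$ and $\beta\simeq1/3$. Dhar and Thomas [DT, TD] and Somoza and Desai [SD] then argued that $\alpha=\beta=1/2$, up to logarithms, for all $N\ge2$ and $d>2$. See [DS] for a recent review and [PV] for finite-size scaling. To our knowledge, the prediction has not been proved for any $N$, finite or infinite.

Rigorous work has concentrated on scalar order parameters. Berglund and Gentz [BG1] described the random area for one noisy degree of freedom in a double well, and Carinci [Ca] studied random loops of a mean-field spin system. For the planar Ising model, Schonmann and Shlosman [SS] showed that the response to a sudden reversal of a field $A$ takes a time exponential in $1/A$. All these systems must cross a potential barrier. The introduction of [BG1] points to the absence of such a barrier as the reason why vector spins should obey (1.1).

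This paper treats vector spins on arbitrarily large lattices. Let $r=2\pi A\varepsilon$ be the rate at which the field passes through zero, $\sigma$ the noise intensity, and $m_\star$ the spontaneous magnetization. There are three results.

- For *finite $N$*, the magnetization drops from $m_\star$ to $-m_\star$ when the opposing field reaches
$$\lambda_{\rm c}=\Bigl(\frac r{m_\star}\log\frac1{\sigma^2r^{(d-2)/4}}\Bigr)^{1/2}.$$
We prove this in three regimes, in one of which $\sigma$ does not tend to zero (Theorem 2.1).
- For *$N=\infty$*, the area of every cycle is asymptotic to $2m_\star^{3/2}\sqrt{(d-2)r|\log r|}$. This settles (1.1) for the model in which it was proposed (Theorem 2.2).
- For *all $N\ge2$, $d$ and $\sigma$*, the part of the cycle in which the magnetization opposes the field has an area bounded by a power of $\varepsilon$ (Theorem 2.3).

The formula for $\lambda_{\rm c}$ has a simple heuristic explanation. When the field changes sign, spin waves longer than $r^{-1/4}$ become unstable. Their total variance is of order $\sigma^2r^{(d-2)/4}$, and it is amplified by $e^{m_\star rt^2}$ until it reaches order one. This mechanism comes from the physics literature cited above, and resembles the delay in a noisy pitchfork bifurcation [BG2].

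At fixed $\sigma$, however, the unstable modes are much smaller than the fluctuations of a single spin, so the equation cannot be linearized. We control instead the derivative of the solution with respect to the noise. This derivative is a Feynman–Kac kernel whose potential can be averaged, and it bounds the unstable modes both from above and from below. After the reversal, a monotone quantity built from the free energy takes over.

We do not prove the whole prediction. For finite $N$ we follow one branch of the cycle, starting from saturation, and our error term determines the total area only in a narrow range of amplitudes. For the XY and Heisenberg models at fixed $\sigma$, we only have Theorem 2.3, whose exponent is smaller than the predicted one.

Section 2 states the results. Section 3 treats the deterministic equations for $N=\infty$. Sections 4 to 6 prove Theorem 2.1, and Section 7 proves Theorem 2.3.

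## 2 Results

The field is
$$\lambda(t)=-A\sin(2\pi\varepsilon t),\qquad 0<A\le1,\qquad r=2\pi A\varepsilon .$$
We start at $t_0=-1/(4\varepsilon)$, so that $\lambda$ decreases from $A$ to $-A$ on $[t_0,-t_0]$. The parameters $A$ and $\sigma$ may depend on $\varepsilon$. In Theorems 2.1 and 2.2 we assume
$$d\ge3,\qquad \varepsilon\to0,\qquad A/(\varepsilon|\log\varepsilon|)\to\infty. \tag{2.1}$$
The last condition says that the amplitude is much larger than the switching field.

We write $x\sim y$ for neighbours in the torus $\mathbb T=(\mathbb Z/L\mathbb Z)^d$, $|x|$ for the sup-distance to the origin, and $n=L^d$. The $W_x$ are independent standard Brownian motions. Positive constants $c,C$ may change from line to line and do not depend on $\varepsilon$ or $L$. The notation $f\asymp g$ means $cg\le f\le Cg$.

The *rotator model* with even interaction $V$ is
$$d\theta_x=\Bigl[\sum_{y\sim x}V'(\theta_y-\theta_x)-\lambda(t)\sin\theta_x\Bigr]dt+\sigma\,dW_x,\qquad m(t)=\mathbb E\cos\theta_0(t). \tag{2.2}$$
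The *$O(N)$ model*, with $S_x\in\mathbb S^{N-1}$ and $\Pi_S$ the projection onto $S^\perp$, is
$$dS_x=\Pi_{S_x}\Bigl[\sum_{y\sim x}S_y+\lambda(t)e_1\Bigr]dt+\sigma\,\Pi_{S_x}\circ dW_x,\qquad m(t)=\mathbb E S^1_0(t). \tag{2.3}$$
For $N=2$ this is the XY model, that is, (2.2) with $V=1-\cos$. In both equations the temperature is $T=\sigma^2/2$.

If $V$ is uniformly convex on $\mathbb R$, then (2.2) describes planar spins $e^{i\theta_x}$ without vortices. Put $H_0=\sum_{\{x,y\}:x\sim y}V(\theta_x-\theta_y)$, and let $\langle\cdot\rangle_L$ be the probability measure proportional to $e^{-H_0/T}$ on $\{\sum_x\theta_x=0\}$. The spontaneous magnetization is
$$m_\star=\lim_{L\to\infty}\langle\cos\theta_0\rangle_L .$$
We show in Section 4.1 that the limit exists and is at least $1-C\sigma^2$. For quadratic $V$ the measure is Gaussian, and $m_\star>0$ for every $\sigma$.

**Theorem 2.1 (Finite $N$).** *Assume (2.1) and fix $\gamma\in(0,1)$. Let $L\ge\varepsilon^{-2}$ and $\varepsilon^{1/\gamma}\le\sigma\le1/\gamma$, and start from $\theta\equiv0$, respectively $S\equiv e_1$. Consider one of the following cases.*

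- **Case I.** *Equation (2.2), with $V$ smooth and even, $\gamma\le V''\le1/\gamma$, $m_\star\ge\gamma$ and $A\le\varepsilon^\gamma$.*
- **Case II.** *The XY model, with $A\le\varepsilon^\gamma$ and $\sigma^2\le c_0/|\log\varepsilon|$ for a small constant $c_0>0$. Put $m_\star=1$.*
- **Case III.** *Equation (2.3), with any fixed $N\ge2$ and $\sigma\le r^{d/2}$. Put $m_\star=1$.*

*Define*
$$\ell=\log\frac1{\sigma^2r^{(d-2)/4}},\qquad \lambda_{\rm c}=\sqrt{r\ell/m_\star}. \tag{2.4}$$
*Then there exist $c>0$ and times $0<t_1<t_3<-t_0$, with $\lambda(t_1)$ and $\lambda(t_3)$ both equal to $-(1+o(1))\lambda_{\rm c}$, such that for small $\varepsilon$*
$$|m(t)-m_\star|\le\ell^{-c}\quad\text{for } t_0+\varepsilon^{-1/2}\le t\le t_1, \tag{2.5}$$
$$|m(t)+m_\star|\le\ell^{-c}\quad\text{for } t_3\le t\le-t_0. \tag{2.6}$$

Note that $\ell\asymp|\log\varepsilon|$. For fixed $\sigma$ in Case I, the switching field is
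$$\lambda_{\rm c}\sim\Bigl(\frac{\pi(d-2)}{2m_\star}\,A\varepsilon\,|\log A\varepsilon|\Bigr)^{1/2}.$$

The branch starting from negative saturation is the mirror image of the one just described. In the variable $\lambda/\lambda_{\rm c}$, the cycle formed by the two branches therefore converges to a rectangle. Its area is
$$\mathcal A=2\int_{t_0}^{-t_0}m|\lambda'|\,dt=(4+o(1))\,m_\star\lambda_{\rm c}+O(A\ell^{-c}).$$
The first term dominates if $A\le\varepsilon\ell^{1+c}$. For larger amplitudes, one would also need to know how fast the walls between regions that have rotated in different directions disappear. We do not address this question.

We turn to the model of [RKP], which we write on the lattice. Let $dk$ be normalized Lebesgue measure on $[-\pi,\pi]^d$, and $\omega(k)=2\sum_i(1-\cos k_i)$. At $N=\infty$, the magnetization $m$ and the transverse structure factor $C_k$ obey
$$\dot m=-\mu m+\lambda,\qquad \dot C_k=-2(\omega(k)+\mu)C_k+\sigma^2,\qquad \mu=m^2+\int C_k\,dk-1. \tag{2.7}$$
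The temperature is subcritical when
$$m_\star^2:=1-\sigma^2\int\frac{dk}{2\omega(k)}>0.$$
For each constant field $\lambda\neq0$ there is a unique stationary solution with $\mu>0$. Its magnetization $m_{\rm eq}(\lambda)$ is odd in $\lambda$.

**Theorem 2.2 ($N=\infty$).** *Assume (2.1) and fix a subcritical $\sigma>0$. Start (2.7) at time $t_0$ from the stationary solution for $\lambda=A$. Then, uniformly in the integer $j\ge0$,*
$$-\int_{t_0+j/\varepsilon}^{t_0+(j+1)/\varepsilon}m\lambda'\,dt=(2+o(1))\,m_\star^{3/2}\sqrt{(d-2)\,r|\log r|}.$$

Here $A$ may be fixed. The proof uses $\omega$ only through the estimate $\int e^{-2\omega t}dk\asymp(1+t)^{-d/2}$. It therefore also covers $\omega=k^2$ with a momentum cutoff, as in [RKP].

**Theorem 2.3 (Arbitrary noise).** *Consider (2.3) with $N\ge2$, $d\ge1$, $L\ge3$ and $\sigma>0$, started from the Gibbs measure for the field $A$. There is a constant $C$, depending only on $d$, with the following properties.*

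- *For all $\varepsilon>0$ and all integers $j\ge1$,*
$$\frac1j\int_{t_0}^{t_0+j/\varepsilon}1_{\{\lambda m<0\}}|m\lambda'|\,dt\le C\Bigl(\frac{A^2\varepsilon}{\sigma^2}\Bigr)^{2/(d+4)}. \tag{2.8}$$
- *If the field is instead switched to $-A$ at time $t_0$ and kept there, then*
$$\int_{t_0}^\infty m(t)_+^{1+d/2}\,dt\le C\sigma^{-2}A^{-d/2}. \tag{2.9}$$

In particular, the exponentially long lifetimes of [SS] do not occur for these models at any temperature.

## 3 The deterministic case $N=\infty$

### 3.1 Reduction to a scalar equation

Extend the solution to $t\le t_0$ as the stationary one, with $\lambda=A$ there. Since $\mu\ge m^2-1$ and $|\lambda|\le1$, we have $|m|\le2$ at all times. Put
$$y(t)=\exp\int_0^t\mu,\qquad M=ym,\qquad J(t)=\sigma^2\int e^{-2\omega t}dk .$$
As is customary for spherical models (see [PH]), we eliminate $C_k$. This gives
$$\dot M=\lambda y,\qquad \tfrac12(y^2)'+y^2=M^2+J*y^2,$$
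where convolutions extend over the whole past. Let $E(t)=2e^{-2t}$. Since $\int_0^\infty E*J=1-m_\star^2<1$, iteration yields
$$y^2=R*M^2,\qquad R=\sum_{j\ge0}(E*J)^{*j}*E. \tag{3.1}$$

The kernel $R$ satisfies
$$\int_0^\infty R=m_\star^{-2},\qquad R(t)\ge c(1+t)^{-d/2},\qquad\int_t^\infty R\le Ct^{1-d/2}. \tag{3.2}$$
The lower bound comes from the terms $j=0,1$. For the upper bound, note that one of the $j+1$ variables in the $j$th convolution must exceed $t/(j+1)$, and sum over $j$.

The Laplace transform of $R$ satisfies
$$\frac1{z\hat R(z)}=\frac12+\frac{m_\star^2}z+\int_0^\infty J(t)\frac{1-e^{-zt}}z\,dt .$$
Thus $z\hat R(z)$ increases while $\hat R$ decreases, and so
$$|\log\hat R(z)-\log\hat R(z')|\le|\log z-\log z'|. \tag{3.3}$$

In this section we write
$$M^\sharp(t)=\sup_{s\le t}|M(s)|,\qquad \beta=r^{(d-2)/8},\qquad\lambda_{\rm c}^2=2m_\star r|\log\beta|.$$
By (3.1) and (3.2), $y\le M^\sharp/m_\star$.

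**Lemma 3.1.** *Fix a small $\kappa>0$. If $|\lambda(t)|\le5\lambda_{\rm c}$ and $|M(t)|\ge r^{-2\kappa}\beta M^\sharp(t)$, then $|m(t)|=m_\star+o(1)$.*

*Proof.* Let $s_0=r^{-1/2+\kappa/d}$ and $\varrho=\lambda_{\rm c}s_0$. Then $\varrho$ is bounded by a positive power of $r$. Apply Minkowski's inequality to (3.1) and split the integral at $s_0$. For any fixed $j$ and $s\in[t-js_0,t]$, this gives
$$\bigl|y(s)-|M(s)|/m_\star\bigr|\le Cr^{-\kappa}\beta M^\sharp(t)+C\varrho\sup_{[s-s_0,s]}y. \tag{3.4}$$
Let $y_j=\sup_{[t-js_0,t]}y$. Since $|M(s)|\le|M(t)|+Cj\varrho y_j$, we obtain $y_j\le C_j(|M(t)|+\varrho y_{j+1})$. Moreover, $y_j\le C|M(t)|/\beta$ for all $j$. A bounded number of iterations therefore gives $y_1\le C|M(t)|$. Now use (3.4) at $s=t$. ∎

**Lemma 3.2.** *Suppose that $\lambda(t)\ge5\lambda_{\rm c}$ and that $M=M^\sharp$ on $[t-\lambda(t)/(2r),t]$. Then $|m(t)-m_{\rm eq}(\lambda(t))|\le CQ^{-3/4}$, where $Q=\lambda(t)^2/r$.*

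*Proof.* On this interval $m_\star\le m\le2$, so $\nu:=\dot M/M=\lambda/m\asymp\lambda(t)$. Put $\nu_0=\lambda(t)/m_{\rm eq}(\lambda(t))\asymp\lambda(t)$. By (3.1),
$$\nu(s)^2=\lambda(s)^2\int_0^\infty R(\tau)\frac{M(s-\tau)^2}{M(s)^2}\,d\tau,\qquad\nu_0^2=\lambda(t)^2\hat R(2\nu_0).$$
Let $w=Q^{1/8}/\lambda(t)$. For $j\le Q^{1/8}$, set $e_j=\sup_{[t-jw,t]}|\log(\nu/\nu_0)|$, so that $e_j\le C$.

Take $s\in[t-jw,t]$ with $j+1\le Q^{1/8}$. Then $\lambda(s)/\lambda(t)=1+O(Q^{-3/4})$. For $\tau\le w$, the ratio in the integral lies between the two numbers $\exp(-2\nu_0\tau\exp(\pm e_{j+1}))$. For $\tau>w$, the ratio and these two numbers are all at most $\exp(-cQ^{1/8})$, because $M(s-w)=M^\sharp(s-w)$.

Hence (3.3) gives $e_j\le\frac12e_{j+1}+CQ^{-3/4}$. Iterating, we find $e_0\le CQ^{-3/4}$. ∎

### 3.2 Proof of Theorem 2.2

Consider the half-period $[t_0,-t_0]$. Our induction hypothesis is that $M=M^\sharp$ on the component of $\{\lambda\ge2\lambda_{\rm c}\}$ containing $t_0$. It holds for the first half-period, since $M$ increases as long as $\lambda\ge0$. For the same reason, the identity $M=M^\sharp$ persists up to $t=0$.

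Multiply $y$ and $M$ by a constant so that $M(0)=1$. Since $y\le1/m_\star$ for $t\le0$, we have $M\ge1/2$ on $[-cr^{-1/2},0]$. By (3.1), (3.2) and $|m|\le2$,
$$y(t)\ge c\,(|M(t)|+r^\kappa\beta)\qquad\text{for }t\ge0,\ |\lambda(t)|\le5\lambda_{\rm c}. \tag{3.5}$$

In this range use the variable $\Gamma=\int_0^t|\lambda|\sim\lambda^2/(2r)$, so that $dM/d\Gamma=-y=-M/m$. There are three stages.

- As long as $M\ge r^{-2\kappa}\beta$, Lemma 3.1 gives $m=m_\star+o(1)$. This stage ends at $\Gamma=(1+O(\kappa))m_\star|\log\beta|$.
- By (3.5), $M$ then passes from $r^{-2\kappa}\beta$ to $-r^{-2\kappa}\beta$ while $\Gamma$ increases by $O(\kappa|\log r|)$.
- Afterwards $M^\sharp=\max(1,|M|)$, and Lemma 3.1 gives $m=-m_\star+o(1)$. Thus $M$ reaches $-1$ at $\Gamma=(2+O(\kappa))m_\star|\log\beta|$, before $|\lambda|$ reaches $2\lambda_{\rm c}$.

The last statement gives the induction hypothesis for the next half-period, with signs reversed.

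Since $\kappa$ is arbitrary, the region $|\lambda|\le5\lambda_{\rm c}$ contributes $(2+o(1))m_\star\lambda_{\rm c}$ to $-\int m\lambda'\,dt$ over a half-period. In the two remaining regions the contributions of $m_{\rm eq}$ cancel. By Lemma 3.2 and its mirror image, the error is at most
$$C\int_{5\lambda_{\rm c}}^\infty(r/\lambda^2)^{3/4}d\lambda=o(\sqrt r).$$
Each period therefore has area $(4+o(1))m_\star\lambda_{\rm c}$. ∎

## 4 The random motion before the reversal

Sections 4 to 6 concern Theorem 2.1. The coefficients of (2.2) and (2.3) are Lipschitz and couple only neighbours. Compare two tori by applying Gronwall's lemma to the mean square difference of the solutions, with weight $e^{-|x|}$. It shows that, for $t-t_0\le1/\varepsilon$, changing $L\ge\varepsilon^{-2}$ changes $m(t)$ by $O(e^{-1/\varepsilon})$. We may therefore take $L=\lceil\varepsilon^{-2}\rceil$.

We write $\delta$ for a quantity $\varepsilon^c$, where $c>0$ may decrease finitely many times. Thus $\delta$ absorbs constants and powers of $\ell$. An event has *overwhelming probability* if its complement has probability $O(\varepsilon^j)$ for every $j$. Set
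$$g=-\lambda,\qquad\Gamma(t)=m_\star\int_0^tg\asymp rt^2,\qquad\eta=\ell^{-d-2}.$$
Define $t_1>0$ and $v$ by
$$e^{\Gamma(t_1)-\ell/2}=\eta,\qquad v=\sigma e^{\Gamma(t_1)}t_1^{-d/4}r^{-1/4}. \tag{4.1}$$
By (2.1), $g(t_1)\sim rt_1\sim\lambda_{\rm c}$. Also $v\asymp\eta\ell^{-d/8}$. We shall see that $v$ is the size of the unstable modes at time $t_1$.

Until Section 5.3 we consider Case I.

### 4.1 Heat kernels and concentration

Let $a_{xy}(t)=a_{yx}(t)\in[\gamma,1/\gamma]$ and $\mathcal L_tf_x=\sum_{y\sim x}a_{xy}(t)(f_y-f_x)$. The propagator $P_{t,s}$ of $\dot f=\mathcal L_tf$ has a doubly stochastic kernel $p(t,x;s,y)$. The use of such kernels for convex interactions goes back to [NS, GOS].

We need the Nash–Aronson estimates [GOS, Appendix B], [DD]. Let $q_\tau$ be the periodization of $C(1+\tau)^{-d/2}e^{-c|z|/\sqrt{1+\tau}}$. There is $\alpha\in(0,1]$ such that, with $\tau=t-s$,
$$\begin{gathered}p(t,x;s,y)\le q_\tau(x-y),\\ |p(t,x;s,y)-p(t,x';s,y')|\le C(\rho/\sqrt\tau)^\alpha q_\tau(x-y)\end{gathered} \tag{4.2}$$
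whenever $\rho=|x-x'|+|y-y'|\le\sqrt\tau$. The second bound is the geometric mean of the first one and Nash's continuity estimate, applied forwards and backwards in time. The constants depend only on $d$ and $\gamma$.

For $\tau\le L^2$ we have $\|q_\tau\|_1\le C$, $\|q_\tau\|_\infty\le C(1+\tau)^{-d/2}$ and $\sum_z|z|q_\tau(z)\le C\sqrt{1+\tau}$.

Let $\bar f_x$ be the average of $f$ over $\{y:|y-x|\le b\}$. By (4.2),
$$|P_{t,s}f|\le q_\tau*|\bar f|+C(b/\sqrt\tau)^\alpha\,q_\tau*|f|\qquad\text{for }b\le\sqrt\tau. \tag{4.3}$$

As in [AD], we differentiate solutions with respect to the noise. For a functional $F$ of $W$, the gradient $DF(s,y)$ is the response to an increment of $W_y$ at time $s$, and $\|DF\|^2=\int\sum_y|DF(s,y)|^2ds$. We have $D\theta_x(t)=\sigma G(t,x;\cdot,\cdot)$, where $G\ge0$ is the kernel of the linearized equation
$$\dot f=\mathcal L_tf+g\cos\theta\,f,\qquad a_{xy}=V''(\theta_y-\theta_x). \tag{4.4}$$

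Let $\psi$ solve (2.2) with zero field, the same noise, and $\psi(t_0)=0$. Both $\theta$ and $\psi$ are odd functions of $W$. The gradient of $\psi_x(t)$ is $\sigma$ times a kernel $p$. For any $1$-Lipschitz function $\phi$, any $1\le b<L/2$ and $t-t_0\le L^2$, it follows that
$$\begin{gathered}\|D\psi_x(t)\|\le C\sigma,\\ \|D\overline{\phi(\psi)}_x(t)\|^2\le C\sigma^2\int_0^\infty\min\bigl(b^{-d},(1+\tau)^{-d/2}\bigr)d\tau\le C\sigma^2b^{2-d}.\end{gathered} \tag{4.5}$$
The Gaussian Poincaré inequality then gives
$$\mathbb E\psi_x^2\le C\sigma^2,\qquad\mathbb E\bar\psi_x^2\le C\sigma^2b^{2-d}. \tag{4.6}$$
The same bounds hold under $\langle\cdot\rangle_L$. Indeed, by the Brascamp–Lieb inequality [BL], its covariance is at most $(T/\gamma)(-\Delta)^{-1}$.

**Lemma 4.1.** *Let $\psi,\psi'$ solve the zero-field equation on $[s,t]$ with the same noise, where $1\le t-s\le L^2$. If both satisfy (4.6) at time $s$, then $\mathbb E|\psi_x(t)-\psi'_x(t)|^2\le C(t-s)^{-c}$.*

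*Proof.* By the mean value theorem, the difference solves an equation $\dot f=\mathcal L_tf$. Apply (4.3) with $b=\lfloor(t-s)^{1/4}\rfloor$, and use Minkowski's inequality and the fact that $q_\tau$ is deterministic. ∎

Start $\psi'$ from $\langle\cdot\rangle_L$. Its centred part is stationary, and its spatial mean is an independent Brownian motion with variance $\sigma^2/n$ per unit time. Lemma 4.1 thus shows that $\mathbb E\cos\psi_0(t_0+\tau)$ is within $C\tau^{-c}$ of $\langle\cos\theta_0\rangle_L$. The former quantity converges as $L\to\infty$, so $m_\star$ exists. Moreover, $m_\star\ge1-C\sigma^2$ and
$$|\mathbb Ee^{i\psi_x(t_0+\tau)}-m_\star|\le C\tau^{-c}\qquad\text{for }1\le\tau\le1/\varepsilon. \tag{4.7}$$

The gradient of $\theta$ will be controlled only on a good set of paths. To deal with this we use the rotation argument of Maurey and Pisier [Pi]. Let $W'$ be an independent copy of $W$, and $W^\varphi=W\cos\varphi+W'\sin\varphi$. Call a set $E$ of paths *robust* if, with overwhelming probability, $W^\varphi\in E$ for all $\varphi$. An intersection of polynomially many uniformly robust sets is robust.

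**Lemma 4.2.** *Let $F$ be a smooth function of the solutions at a fixed time, and let $w>0$.*

*(a) If $\|DF\|\le w$ everywhere, then $\{|F-\mathbb EF|\le\ell w\}$ is robust.*

*(b) If $F$ is odd in $W$ and $\|DF\|\le w$ on a robust set $E$, then $\{|F|\le\ell w\}$ is robust. Moreover, there is a random variable $I$ with $\mathbb EI\le Cw$ such that $|F(W)|\le I$ with overwhelming probability.*

*Proof.* In (a), let $E$ be the set of all paths. Put
$$I=\int_0^{2\pi}|\partial_\varphi F(W^\varphi)|\,1_E(W^\varphi)\,d\varphi .$$
The Brownian motion $\partial_\varphi W^\varphi$ is independent of $W^\varphi$. Given $W^\varphi$, the integrand is therefore the modulus of a centred Gaussian variable of variance at most $w^2$. Jensen's inequality gives $\mathbb E\exp(I^2/(16\pi^2w^2))\le\sqrt2$.

If all $W^\varphi$ lie in $E$, the oscillation of $F(W^\varphi)$ in $\varphi$ is at most $I$. For (a), combine this with Gaussian concentration of $F(W)$. For (b), use $F(W^{\varphi+\pi})=-F(W^\varphi)$. ∎

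From now on fix $b=\lfloor\varepsilon^{-\gamma/8}\rfloor$ and $\tau_\star=b^4$. Then $A\tau_\star\le\delta$ and $b/\sqrt{\tau_\star}\le\delta$. Let $E_0$ be the set of paths for which
$$\|\bar\psi\|_\infty\le\delta\ \text{ on }[t_0,-t_0],\qquad\|\overline{e^{i\psi}}-m_\star\|_\infty\le\delta\ \text{ on }[t_0+\tau_\star,-t_0]. \tag{4.8}$$

This set is robust. On a time grid of mesh $\varepsilon$, the bounds (4.8) and $\|\psi\|_\infty\le C\ell$ follow from (4.5), (4.7) and Lemma 4.2(a). Between grid points, all increments of $W$ and $W'$ are at most $\varepsilon^{1/3}$ with overwhelming probability. Those of $\psi$ are then $O(\varepsilon^{1/3})$.

### 4.2 Averaging of the thermal fluctuations

This subsection is deterministic, and we assume throughout that $W\in E_0$. Call $[s,t]$ a *step* if $\int_s^t|g|\le1$.

Suppose that $\|f\|_\infty\le2$ at all times, and that $\|\bar f\|_\infty\le\delta$ after time $t_0+\tau_\star$. Then, for every step and every choice of conductances $a_{xy}$,
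$$\Bigl\|\int_s^tg(t')P_{t,t'}f(t')\,dt'\Bigr\|_\infty\le\delta. \tag{4.9}$$
Indeed, the times within $\tau_\star$ of $t$ or $t_0$ contribute $O(A\tau_\star)$, and (4.3) applies to all other times.

The difference $u=\theta-\psi$ satisfies
$$\dot u=\mathcal L_tu+g\sin\theta,$$
with conductances given by the mean value theorem. In particular, $\|u\|_\infty\le1/\varepsilon$ for every path. We compare $u$ with solutions of the averaged equation
$$\dot{\tilde u}=\mathcal L_t\tilde u+m_\star g\sin\tilde u, \tag{4.10}$$
which has the same conductances.

**Lemma 4.3.** *We have $\|u\|_\infty\le\delta$ on $[t_0,0]$ and $\|u\|_\infty\le4$ on $[0,-t_0]$. Furthermore,*
$$\max_{|x-y|\le b}|u_x-u_y|\le\delta,\qquad\|\bar\theta-u\|_\infty\le\delta,\qquad\|\overline{e^{i\theta}}-m_\star e^{iu}\|_\infty\le\delta, \tag{4.11}$$
*where the last bound holds for $t\ge t_0+\tau_\star$. If $\tilde u(s)=u(s)$, then $\|u-\tilde u\|_\infty\le e^{Ck}\delta$ during the next $k$ steps.*

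*Proof.* We work up to the first time at which $\|u\|_\infty=5$. For $t\le t_0+\tau_\star$ we have $\|u\|_\infty\le A\tau_\star$. For later times,
$$u(t)=P_{t,t-\tau_\star}u(t-\tau_\star)+O(A\tau_\star).$$
So (4.2) gives the first bound in (4.11), and (4.8) then gives the other two.

Consequently (4.9) applies to $f=\sin\theta-m_\star\sin u$. By Duhamel's formula and Gronwall's lemma, $\|u-\tilde u\|_\infty$ is at most some fixed $\delta_1=\varepsilon^c$ during one step. The bound for $k$ steps follows by iteration.

Equation (4.10) preserves order, so $\tilde u$ can be compared with solutions of $\dot U=m_\star g\sin U$. If $g\le0$, a solution $U\in[0,1]$ decreases, and is multiplied by at most $e^{-\gamma/2}$ during a step with $\int|g|=1$. If $g\ge0$, the same holds for $U-\pi\in[0,1]$.

Restart $\tilde u$ from $u$ at each step and sum a geometric series. This gives $\|u\|_\infty\le C\delta_1$ for $t\le0$, and $\|u\|_\infty\le\pi+C\delta_1$ afterwards. In particular, the value $5$ is never reached. ∎

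In the next lemma, $p$ is the kernel for the conductances in (4.4), and norms are taken in the last variable.

**Lemma 4.4.** *Let $k=1+\int_s^t|g|$. Then*
$$\|G(t,x;s,\cdot)\|_1\le e^{\Gamma(t)-\Gamma(s)+k\delta}. \tag{4.12}$$
*If in addition $k\le C\ell$ and $\|u\|_\infty\le\ell^{-d}$ on $[s,t]$, then*
$$\|e^{\Gamma(s)-\Gamma(t)}G(t,x;s,\cdot)-p(t,x;s,\cdot)\|_1\le C\ell^{1-2d}. \tag{4.13}$$

*Proof.* Let $X$ be the random walk with kernel $p$, run backwards in time from $X_t=x$, and let $\mathbf E$ be its expectation. Put $f=\cos\theta-m_\star\cos u$ and $Y=\int_s^tg(t')f(t',X_{t'})\,dt'$. The Feynman–Kac formula reads
$$G(t,x;s,y)=e^{\Gamma(t)-\Gamma(s)}\,\mathbf E\Bigl[e^Y\exp\Bigl(-m_\star\int_s^tg\,\bigl(1-\cos u(t',X_{t'})\bigr)dt'\Bigr);X_s=y\Bigr].$$

If $[s,t]$ is a step, then $|Y|\le2$. By the Markov property and (4.9),
$$\mathbf EY^2=2\int_s^tg(t')\,\mathbf E\Bigl[f(t',X_{t'})\int_s^{t'}g(t'')\bigl(P_{t',t''}f(t'')\bigr)(X_{t'})\,dt''\Bigr]dt'\le\delta .$$
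Hence $\mathbf E|e^Y-1|\le\delta$, uniformly in the starting point.

A general interval consists of at most $k$ steps. The inequality $|\prod Z_i-1|\le\prod(1+|Z_i-1|)-1$ and the Markov property give $\mathbf E|e^Y-1|\le e^{k\delta}-1$.

The second exponential in the formula is at most $e^{k\delta}$, because $g\ge0$ at positive times and $\|u\|_\infty\le\delta$ at negative times. Under the additional assumptions it equals $1+O(\ell^{1-2d})$. Both claims follow. ∎

### 4.3 Growth of the spin waves

**Proposition 4.5.** *The set $E_1=E_0\cap\{\|u\|_\infty\le\ell^{-d}\text{ on }[t_0,t_1]\}$ is robust. For all $x,y$ and all $h>0$,*
$$\mathbb E|u_x(t_1)-u_y(t_1)|\le Cv\bigl[(|x-y|/\sqrt{t_1})^\alpha+\ell^{-1}\bigr], \tag{4.14}$$
$$\mathbb P\{|u_x(t_1)|\le hv\}\le Ch+\delta. \tag{4.15}$$

*Proof.* *Upper bound.* Let $0\le t\le t_1$ and $W\in E_0$. Put $\tau_s=(r^{1/2}+r|s|)^{-1}$, so that $[s,s+\tau_s]$ is a step.

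If $t-s<\tau_s$, then $G\le ep$. As in (4.5), these times contribute at most $Cb^{2-d}\le\delta$ to $\|D\bar\theta_x(t)\|^2$.

If $t-s\ge\tau_s$, use $G\le ep$ on $[s,s+\tau_s]$ and (4.12) on the rest of the interval. This gives
$$\|G(t,x;s,\cdot)\|_\infty\le Ce^{\Gamma(t)-\Gamma(s)+k\delta}\,\tau_s^{-d/2}. \tag{4.16}$$
Since $k\le C(\ell+\Gamma(s))$, we have $2k\delta\le1+\Gamma(s)$. Multiplying (4.12) and (4.16), we obtain
$$\|D\bar\theta_x(t)\|^2\le\delta+C\sigma^2e^{2\Gamma(t)}\int_{t_0}^te^{-\Gamma(s)}\tau_s^{-d/2}ds\le\delta+C\sigma^2r^{(d-2)/4}e^{2\Gamma(t)}\le C\eta^2. \tag{4.17}$$
Apply Lemma 4.2(b) on a time grid of mesh $\varepsilon$. On $E_0$ we have $\|\bar\theta-u\|_\infty\le\delta$ and $\|\dot u\|_\infty\le C$. Therefore $E_1$ is robust.

*Regularity.* Now let $t=t_1$ and $W\in E_1$. Since $rt_1^2\asymp\ell$, the times $|s|>t_1/2$ contribute at most $\delta$ to (4.17).

For $|s|\le t_1/2$ we have $\tau_s^{-1}\le C\ell/t_1$. Interpolating between (4.13) and (4.16) gives
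$$\|e^{\Gamma(s)-\Gamma(t_1)}G-p\|_2^2\le C\ell^{1-2d}(\ell/t_1)^{d/2}\le\ell^{-2}t_1^{-d/2}.$$
By (4.2),
$$\|p(t_1,x;s,\cdot)-p(t_1,y;s,\cdot)\|_2\le C(|x-y|/\sqrt{t_1})^\alpha t_1^{-d/4}.$$
Since $\int e^{-2\Gamma(s)}ds\le Cr^{-1/2}$, the right-hand side of (4.14) bounds $\|D(\bar\theta_x-\bar\theta_y)(t_1)\|$ on $E_1$. Lemma 4.2(b) and (4.11) now give (4.14).

*Lower bound.* Choose a box $\mathcal Q$ around $x$, of side $C\sqrt{t_1}$, that carries at least half the mass of $p(t_1,x';s,\cdot)$ whenever $|x'-x|\le b$ and $0\le s\le r^{-1/2}$. Let $\mathbf e$ be the unit Cameron–Martin vector whose time derivative is a positive multiple of the indicator of $[0,r^{-1/2}]\times\mathcal Q$. This multiple is of order $r^{1/4}t_1^{-d/4}$.

Write $W=\xi\mathbf e+\widetilde W$, where $\xi$ is standard normal and independent of $\widetilde W$. Since $G\ge0$, the function $\xi\mapsto\bar\theta_x(t_1)$ is nondecreasing. By (4.13), its derivative is at least $cv$ whenever $W\in E_1$.

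For fixed $\widetilde W$, the set of $\xi$ with $W\in E_1$ and $|\bar\theta_x(t_1)|\le hv+\delta$ therefore has Lebesgue measure at most $C(h+\delta/v)$. This proves (4.15). ∎

By translation invariance and (4.11),
$$m(t)=m_\star\mathbb E\cos u_0(t)+O(\delta)\qquad\text{for }t_0+\tau_\star\le t\le-t_0. \tag{4.18}$$
Together with Proposition 4.5, this proves (2.5) in Case I.

## 5 The reversal

### 5.1 The transition

Put $K=\ell^{\alpha/6}$, and define $t_2<t_3$ by
$$ve^{\Gamma(t_2)-\Gamma(t_1)}=K,\qquad\Gamma(t_3)=\Gamma(t_2)+1. \tag{5.1}$$
Then $\Gamma(t_3)-\Gamma(t_1)\asymp\log\ell$. Consequently
$$t_3-t_1\le Ct_1\frac{\log\ell}\ell,\qquad t_3-t_2\asymp\frac1{\lambda_{\rm c}},\qquad g(t_3)\sim\lambda_{\rm c}.$$
Let $\Sigma_x=\pi$ if $u_x(t_1)\ge0$, and $\Sigma_x=-\pi$ otherwise.

**Proposition 5.1.** *For $t_2\le t\le t_3$, we have $\mathbb E|u_x(t)-\Sigma_x|^2\le\ell^{-c}$.*

*Proof.* Start (4.10) from $u(t_1)$. By Lemma 4.3, $\|u-\tilde u\|_\infty\le\delta$ on $[t_1,t_3]$ when $W\in E_0$.

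Let $U$ solve $\dot U=m_\star g\sin U$ with $U(t_1)=u_x(t_1)$. The difference $\tilde u-U$ solves a linear equation whose potential is at most $m_\star g$. Thus
$$|\tilde u_x(t)-U(t)|\le e^{\Gamma(t)-\Gamma(t_1)}\sum_yq_{t-t_1}(x-y)\,|u_y(t_1)-u_x(t_1)|.$$
By (4.14), the expectation of the right-hand side is at most $CK(\log\ell/\ell)^{\alpha/2}\le\ell^{-c}$.

The equation for $U$ has the solution
$$\tan\frac{U(t)}2=e^{\Gamma(t)-\Gamma(t_1)}\tan\frac{U(t_1)}2.$$
Hence $|U(t)-\Sigma_x|\le4K^{-1/2}$ if $W\in E_1$ and $|u_x(t_1)|\ge K^{-1/2}v$. The claim follows from (4.15) and the bound $\|u\|_\infty\le4$ on $E_0$. ∎

### 5.2 After the transition

The system now consists of regions where $u$ is close to $\pi$ and regions where it is close to $-\pi$. We use the free energy to show that the walls between them remain sparse.

Let $\mu_t$ be the law of $\theta(t)$ on the flat cylinder $\mathbb R^{\mathbb T}/2\pi\mathbb Z(1,\dots,1)$. Let $\mu_{\rm eq}$ be the probability measure proportional to $e^{-H_0/T}$ on this cylinder. For $\mu=f\mu_{\rm eq}$, set
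$$\mathcal F(\mu)=\frac Tn\int\log f\,d\mu\ \ge0,\qquad\mathcal I(\mu)=\frac{T^2}n\int|\nabla\log f|^2d\mu .$$
Let $\mathcal W$ be $n^{-1/2}$ times the quadratic Wasserstein distance. Since $H_0$ is convex, the HWI inequality of Otto and Villani ([OV], [Vi, Chapter 20]) gives
$$\mathcal F(\mu)\le\mathcal F(\nu)+\mathcal W(\mu,\nu)\,\mathcal I(\mu)^{1/2} \tag{5.2}$$
for all probability measures $\mu,\nu$ with finite second moments.

The Fokker–Planck equation transports $\mu_t=f_t\mu_{\rm eq}$ with velocity $\mathbf w=g\sin\theta-T\nabla\log f_t$. Writing $\mathcal F_t=\mathcal F(\mu_t)$, we obtain
$$\dot{\mathcal F}_t\le-\tfrac12\mathcal I(\mu_t)+\tfrac12g^2,\qquad\dot{\mathcal F}_t+g\dot m=-\frac1n\int|\mathbf w|^2d\mu_t\le0. \tag{5.3}$$

**Proposition 5.2.** *We have $\mathcal F_{t_3}\le\lambda_{\rm c}\ell^{-c}$.*

*Proof.* Let $\rho=\lfloor\ell^{-1/4}\sqrt{t_1}\rfloor$. For $|x-y|\le\rho$ and $h>0$, the bounds (4.14) and (4.15) give
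$$\mathbb P\{\Sigma_x\ne\Sigma_y\}\le Ch+\delta+C\ell^{-\alpha/4}/h .$$
Take $h=\ell^{-\alpha/8}$, and let $\Theta_x$ be the average of $\Sigma_y$ over $|y-x|\le\rho$. Then $\mathbb E|\Theta_x-\Sigma_x|^2\le\ell^{-c}$, and $|\Theta_x-\Theta_y|\le C/\rho$ for $x\sim y$.

Let $\psi'$ solve the zero-field equation after time $t_1$, with the noise $W$, starting from an independent sample of $\langle\cdot\rangle_L$. Let $\nu_t$ be the law of $\psi'(t)+\Theta$. By Lemma 4.1 and Proposition 5.1,
$$\mathcal W(\mu_t,\nu_t)\le w:=\ell^{-c}\qquad\text{for }t_2\le t\le t_3 .$$

The law of $\psi'(t)$ differs from $\mu_{\rm eq}$ only in the distribution of the spatial mean, and its relative entropy is $O(\ell)$. Translation by a deterministic $\Theta$ increases the relative entropy by
$$T^{-1}\,\mathbb E[H_0(\psi'+\Theta)-H_0(\psi')].$$
The term linear in $\Theta$ vanishes by the symmetry $\psi'\mapsto-\psi'$, so the increase is at most $Cn/(T\rho^2)$. Now $\Theta$ is independent of $\psi'$, and entropy is convex. Since $\lambda_{\rm c}t_1\asymp\ell$, it follows that
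$$\mathcal F(\nu_t)\le C\rho^{-2}+C\ell/n\le C_1\lambda_{\rm c}\ell^{-1/2}.$$

By (5.2) and (5.3), the function $y=\mathcal F_t-C_1\lambda_{\rm c}\ell^{-1/2}$ satisfies
$$\dot y\le-\frac{y_+^2}{2w^2}+\frac{g(t_3)^2}2\qquad\text{on }[t_2,t_3].$$
Thus $\dot y\le-y^2/(4w^2)$ whenever $y\ge2wg(t_3)$. Whatever the value of $y(t_2)$, this gives
$$y(t_3)\le2wg(t_3)+\frac{4w^2}{t_3-t_2}\le Cw\lambda_{\rm c}.\qquad∎$$

*Proof of (2.6) in Case I.* On $(0,-t_0]$ the function $g$ is positive and increasing. By (5.3),
$$\frac d{dt}\Bigl(m+\frac{\mathcal F_t}g\Bigr)=\frac{g\dot m+\dot{\mathcal F}_t}g-\frac{\dot g\,\mathcal F_t}{g^2}\le0. \tag{5.4}$$
For $t\ge t_3$, Propositions 5.1 and 5.2 and (4.18) therefore give
$$m(t)\le m(t_3)+\mathcal F_{t_3}/g(t_3)\le-m_\star+\ell^{-c}.$$
The bound $m(t)\ge-m_\star-\delta$ also follows from (4.18). ∎

### 5.3 The case II

Choose a smooth even $V$ with $\frac12\le V''\le1$ that agrees with $1-\cos$ on $[-1,1]$. Case I applies to this $V$, and its spontaneous magnetization is $1-O(\sigma^2)=1-O(1/\ell)$.

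By (4.5) and Gaussian concentration, $\mathbb P\{|\psi_x(t)|>1/4\}\le2e^{-c/\sigma^2}$. Take a union bound over $\mathbb T$ and the time grid. If $c_0$ is small enough, then with probability $1-O(\varepsilon)$ we have $\|\psi\|_\infty\le1/3$ throughout $[t_0,-t_0]$.

On the intersection of this event with $E_0$, the first bound in (4.11) gives $|\theta_x-\theta_y|<1$ for all $x\sim y$ and all times. There the solution coincides with that of the XY model. This proves Case II. ∎

## 6 The weak noise regime

We now prove Case III. There is no comparison principle for $N\ge3$. The noise is however weak enough to linearize up to time $t_1$, and to use the energy in place of the free energy afterwards. We keep (4.1) and (5.1), with $m_\star=1$ and $K=\ell^{1/6}$.

### 6.1 The linear stage

The transverse part $z_x=(S_x^2,\dots,S_x^N)$ satisfies the Itô equation
$$dz_x=[\Delta z_x+gz_x+\kappa_xz_x]\,dt+\sigma\,dW_x^\perp-\sigma z_x\,(S_x\cdot dW_x), \tag{6.1}$$
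where $W_x^\perp$ is the transverse part of $W_x$, and
$$\kappa_x=\tfrac12\sum_{y\sim x}|S_y-S_x|^2-g(1-S_x^1)-\tfrac{N-1}2\sigma^2 .$$
Let $\zeta$ be the Gaussian process obtained by dropping $\kappa_xz_x$ and the last term of (6.1). Put
$$\|f\|_*=\|f\|_\infty+r^{-1/4}\max_{x\sim y}|f_x-f_y|,$$
$$a(t)=\sigma r^{(d-2)/8}e^{\Gamma(t\vee0)},\qquad B(t)=\ell\,(r^{-1/4}\sigma+a(t)).$$
Note that $a(t_1)=\eta$.

The squared $\|\cdot\|_2$ norm of the kernel of $e^{\tau\Delta}$ is of order $(1+\tau)^{-d/2}$, and that of its gradient is $O((1+\tau)^{-d/2-1})$. Splitting the time integral as in (4.17), we get for $x\sim y$
$$\mathbb E|\zeta_x|^2\le C(\sigma^2+a^2),\qquad\mathbb E|\zeta_x-\zeta_y|^2\le C(\sigma^2+r^{1/2}a^2).$$
So $\|\zeta\|_*\le B$ on $[t_0,t_1]$ with overwhelming probability. Here and below, uniformity in time is obtained from a grid whose mesh is a high power of $\varepsilon$.

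At $t=t_1$ the times $|s|\le t_1/2$ dominate the integral. Each component of $\zeta_x(t_1)$ thus has variance of order $v^2$, and $\mathbb E|\zeta_x(t_1)-\zeta_y(t_1)|^2\le Cv^2/t_1$ for $x\sim y$.

**Lemma 6.1.** *With overwhelming probability, $\|z-\zeta\|_*<\ell^{-d}a$ on $[t_0,t_1]$.*

*Proof.* Stop at the first time this fails. Until then $\|z\|_*\le2B=o(1)$, so $S^1_x=(1-|z_x|^2)^{1/2}$ and
$$|\kappa_xz_x|\le C(r^{1/2}+|g|)B^3 .$$
We write $z-\zeta$ by Duhamel's formula, with the propagator $e^{\Gamma(t)-\Gamma(s)}e^{(t-s)\Delta}$.

For $s\le t$ we have $e^{\Gamma(t)-\Gamma(s)}B(s)\le2\ell r^{-1/4}\sigma e^{\Gamma(t\vee0)}$. By the exponential martingale inequality, with overwhelming probability the stopped stochastic integral has $\|\cdot\|_*$ norm at most
$$C\ell^2r^{-1/2}\sigma^2e^{\Gamma(t\vee0)}\le\delta a(t).$$

For the drift, we use
$$\|e^{\tau\Delta}f\|_*\le C\bigl(1+r^{-1/4}(1+\tau)^{-1/2}\bigr)\|f\|_\infty,\qquad B(s)^3\le C\ell^3\bigl(r^{-3/4}\sigma^3+a(s)^31_{\{s\ge0\}}\bigr).$$
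The time interval has length $O(1/r)$. So the first part of $B^3$ contributes at most $C\ell^3r^{-2}\sigma^3e^{\Gamma(t\vee0)}\le\delta a(t)$. Since $e^{\Gamma(t)-\Gamma(s)}a(s)=a(t)$ for $s\ge0$, the second part contributes at most
$$C\ell^3\eta^2a(t)\,\lambda_{\rm c}\,(t_1+r^{-1/4}t_1^{1/2})\le C\ell^{-2d}a(t).$$
The sum of the three contributions is smaller than $\ell^{-d}a(t)$, so the process is not stopped. ∎

This proves (2.5). Let $\mathcal E=\frac14\sum_{y\sim0}\mathbb E|S_y-S_0|^2$ be the mean exchange energy per site. Lemma 6.1 and the properties of $\zeta(t_1)$ also give
$$\mathcal E(t_1)\le Cv^2/t_1,\qquad\mathbb P\{|z_0(t_1)|\le K^{-1/2}v\}\le CK^{-1/2}. \tag{6.2}$$

### 6.2 The nonlinear stage

Let $F=\Pi_{S_0}\sum_{y\sim0}S_y=\Delta S_0+\frac12\sum_{y\sim0}|S_y-S_0|^2S_0$ be the exchange force at the origin. Translation invariance gives $\mathbb EF^1\le2\mathcal E$. For $t\ge t_1$, Itô's formula yields
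$$\dot{\mathcal E}=-\mathbb E|F|^2+g\,\mathbb EF^1+O(\sigma^2)\le-\mathbb E|F|^2+2g\mathcal E+C\sigma^2 .$$
By (5.1) and (6.2),
$$\mathcal E(t_3)+\int_{t_1}^{t_3}e^{2\Gamma(t_3)-2\Gamma(s)}\,\mathbb E|F(s)|^2ds\le CK^2/t_1. \tag{6.3}$$

Let $U$ solve $\dot U=-g\Pi_Ue_1$ with $U(t_1)=S_0(t_1)$. For unit vectors $S$ and $U$,
$$-(S-U)\cdot(\Pi_Se_1-\Pi_Ue_1)=\tfrac12(S^1+U^1)|S-U|^2\le|S-U|^2 .$$
With $\tau=t_3-t_1$, the function $y=\mathbb E|S_0-U|^2$ therefore satisfies
$$\dot y\le(2g+1/\tau)y+\tau\,\mathbb E|F|^2+C\sigma^2 .$$
By (6.3), $y(t_3)\le CK^2\tau/t_1+\delta\le\ell^{-c}$.

The angle $\vartheta$ between $U$ and $e_1$ solves $\dot\vartheta=g\sin\vartheta$. As in Proposition 5.1, it follows from (6.2) that $\pi-\vartheta(t_3)\le4K^{-1/2}$ with probability $1-O(K^{-1/2})$. Thus $m(t_3)\le-1+\ell^{-c}$.

Finally, Itô's formula gives
$$\dot{\mathcal E}+g\dot m=-\mathbb E|F-g\Pi_{S_0}e_1|^2+O(\sigma^2).$$
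As in (5.4), the derivative of $m+\mathcal E/g$ is at most $C\sigma^2/g$. For $t_3\le t\le-t_0$ we conclude that
$$m(t)\le m(t_3)+\frac{CK^2}{t_1\lambda_{\rm c}}+\frac{C\sigma^2}{\varepsilon\lambda_{\rm c}}\le-1+\ell^{-c}.$$
This completes the proof of Theorem 2.1. ∎

## 7 Arbitrary noise intensity

Let $H=-\sum_{\{x,y\}:x\sim y}S_x\cdot S_y-\lambda\sum_xS^1_x$. The law of the solution of (2.3) has a smooth, positive, translation-invariant density $\rho$. Put
$$\mathbf w=-\nabla H-T\nabla\log\rho,\qquad\Phi=\frac1n\mathbb E[H+T\log\rho],\qquad\mathcal D=\frac1n\mathbb E|\mathbf w|^2 .$$
The Fokker–Planck equation gives
$$\dot\Phi=-\mathcal D-\lambda'm. \tag{7.1}$$
The next lemma adapts Mermin's spin-wave argument [Me] to states out of equilibrium.

**Lemma 7.1.** *We have $\mathcal D\ge cT(-\lambda m)_+^{1+d/2}$, where $c$ depends only on $d$.*

*Proof.* Let $\Omega_x$ generate the rotations of $S_x$ in the $(e_1,e_2)$ plane. This vector field is divergence-free and has length at most one.

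Let $f$ be a real normalized eigenfunction of $-\Delta$ on $\mathbb T$, with eigenvalue $\omega_f$, and put $\Omega_f=\sum_xf_x\Omega_x$. The inequality $(a+b)^2\ge4ab$ and an integration by parts give
$$\mathbb E(\mathbf w\cdot\Omega_f)^2\ge4T\,\mathbb E[\Omega_fH\;\Omega_f\log\rho]=-4T\,\mathbb E\,\Omega_f^2H .$$
A direct computation shows that
$$\Omega_f^2H=\sum_{\{x,y\}:x\sim y}(f_x-f_y)^2(S^1_xS^1_y+S^2_xS^2_y)+\lambda\sum_xf_x^2S^1_x .$$
Hence $\mathbb E\,\Omega_f^2H\le\omega_f+\lambda m$.

Now sum over an orthonormal eigenbasis. Since $\sum_f(\mathbf w\cdot\Omega_f)^2=\sum_x(\mathbf w\cdot\Omega_x)^2\le|\mathbf w|^2$, we obtain
$$\mathcal D\ge\frac{4T}n\sum_f(-\lambda m-\omega_f)_+ .$$
For every $L$ and every $h\in(0,1]$, at least $cnh^{d/2}$ eigenvalues are smaller than $h/2$. The claim follows. ∎

*Proof of Theorem 2.3.* The Gibbs measure minimizes $\Phi$, and the minimal values for the fields $A$ and $-A$ are equal. After a sudden reversal, (7.1) therefore gives $\int\mathcal D\,dt\le2A$. Together with Lemma 7.1, this proves (2.9).

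For the periodic field, (7.1) gives $\int\mathcal D\,dt\le4Aj$ over $j$ periods. Let $p=1+d/2$, let $p'$ be the conjugate exponent, and let $h>0$. The times with $|\lambda|\le h$ contribute at most $4h$ to the left-hand side of (2.8). By Lemma 7.1 and Hölder's inequality, the other times contribute at most
$$\Bigl(\frac C{Tj}\int\mathcal D\,|\lambda'|\,dt\Bigr)^{1/p}\Bigl(4\int_h^\infty\lambda^{-p'}d\lambda\Bigr)^{1/p'}\le C\Bigl(\frac{rA}{Th}\Bigr)^{1/p}.$$
The choice $h=(rA/T)^{1/(p+1)}$ gives (2.8). ∎
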